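\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\dt}{\delta}
\newcommand{\CA}{$C^*$-algebra}
\newcommand{\SCA}{$C^*$-subalgebra}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\TAC}{TA{\mathcal C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spec}{\operatorname{sp}}

\title{Quasidiagonal Tensor Factors and Tracial Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ and $C$ be unital separable simple \CA s such that $A\otimes C$ is
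tracially approximated by a suitable class of weakly semiprojective \CA s.
Lin and Sun proved that the same is then true of $A\otimes F$ for every unital
simple infinite dimensional AF-algebra $F$, provided that $C$ is amenable,
satisfies the Universal Coefficient Theorem and has tracial rank at most one.
We give a short proof which uses neither classification nor $K$-theory, and
which needs only that $C$ is quasidiagonal. We also recover their other
characterizations of rational tracial rank at most one, without assuming
amenability or the Universal Coefficient Theorem.
\end{abstract}

\section{Introduction}

In the Elliott program, a \CA\ is often studied through its tensor products with
UHF-algebras. Let $\cA_1$ consist of those unital separable simple \CA s whose
tensor product with each UHF-algebra of infinite type has tracial rank at most
one. Building on Winter's work \cite{W}, Lin \cite{Lin-Inv} classified the
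amenable ${\mathcal Z}$-stable members of $\cA_1$ which satisfy the Universal
Coefficient Theorem (UCT). Lin and Niu \cite{LN} showed that membership in
$\cA_1$ can be tested on a single UHF-algebra of infinite type, and Lin and Sun
\cite{LS} found many more test algebras. Their main theorem
\cite[Theorem 4.2]{LS} concerns the class $\TAC$ of algebras which are tracially
approximated by building blocks from a class $\cC$ (see Definitions \ref{DTA} and
\ref{DC}). It reads as follows. {\it Let $A$ and $C$ be unital separable simple
\CA s, where $C$ is amenable, satisfies the UCT and has tracial rank at most one.
If $A\otimes C\in\TAC$, then $A\otimes F\in\TAC$ for every unital simple infinite
dimensional AF-algebra $F$.}

The proof in \cite{LS} changes the second factor several times. By a
classification theorem, $C\otimes Q$ is an AH-algebra, where $Q$ is the universal
UHF-algebra. The Effros--Handelman--Shen theorem, the UCT and existence theorems
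for maps with prescribed invariants then lead to an AF-algebra with the same
$K_0$-group. Two further arguments lead from that AF-algebra to $Q$, and from $Q$
to $F$.

In this note we remove $C$ from $(A\otimes F)\otimes C$ in one step. We map $C$
almost multiplicatively into a matrix algebra, and we place that matrix algebra
far out in $F$, with a small remainder. The point is that {\it any} such map will
do. The elements to be approximated lie in $A\otimes F$, which is only cut down by
a large, almost central projection, so no invariants have to be matched. This
proves the theorem for every quasidiagonal $C$ (Theorem \ref{Main}). The proof
occupies Sections 2--4. Besides basic facts on tensor products and Cuntz
comparison, it uses only Arveson's extension theorem and Kirchberg's slice lemma.

The individual devices have all been used before. Maps of the form
${\rm id}\otimes\psi_n$ and division with remainder in matrix blocks appear in
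\cite[Lemma 4.1 and Theorem 3.4]{LS}. The second half of the proof of Theorem
\ref{Cancel} is the lifting argument of Barlak and Szab\'o \cite{BS} for
sequentially split homomorphisms, in the tracial form given by Lee and Osaka
\cite[Section 2]{LO}. Their permanence theorems take an approximate left inverse
as a hypothesis. What we add is the observation that, in the present situation,
quasidiagonality alone supplies one.

Section 5 is not needed for the main theorem. There we combine Theorem
\ref{Cancel} with a perturbation argument of Friis and R{\o}rdam \cite{FR} to
obtain the list of equivalent conditions in \cite[Theorem 5.6]{LS}. We do so for
every unital separable simple \CA, and without an isomorphism theorem.

\section{Preliminaries}

All tensor products are minimal, and unital \CA s are non-zero. Recall that a
tensor product of simple \CA s is simple, and that unital completely positive
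(u.c.p.) maps can be tensored \cite[Theorem 3.5.3]{BO}.

\begin{df}\label{DCu}
For positive elements $a,b$ of a \CA\ $A$, or of matrix algebras over $A$, the
relation $a\lesssim b$ means that $v_n^*bv_n\to a$ for some sequence $(v_n)$, and
$a\sim b$ means $a\lesssim b\lesssim a$. We use three standard facts.
\begin{itemize}
\item[(i)] If $\|a-b\|<\dt$, then $(a-\dt)_+\lesssim b$
\cite[Proposition 2.2]{R-UHF2}.
\item[(ii)] For a projection $e$, we have $e\lesssim b$ if and only if
$\|v^*bv-e\|<1$ for some $v$. Replacing $v$ by $ve(ev^*bve)^{-1/2}$, one can then
arrange that $v^*bv=e$.
\item[(iii)] If $A$ is unital, simple and infinite dimensional and
$a\in A_+\setminus\{0\}$, then $\overline{aAa}$ contains, for every $L$, mutually
orthogonal non-zero positive elements $a_1\sim\cdots\sim a_L$ (Glimm's lemma).
They satisfy $a_1\oplus\cdots\oplus a_L\sim a_1+\cdots+a_L\lesssim a$.
\end{itemize}
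\end{df}

\begin{df}\label{DTA}
Let $\cC$ be a class of unital \CA s, closed under isomorphism. A unital
separable simple \CA\ $A$ belongs to $\TAC$ if, given a finite set
$\cF\subset A$, $\ep>0$ and $a\in A_+\setminus\{0\}$, one can find a \SCA\
$D\in\cC$ of $A$ whose unit $p$ satisfies
\begin{equation}\label{TA}
\|px-xp\|<\ep,\quad \dist(pxp,D)<\ep\quad(x\in\cF),\qquad 1-p\lesssim a.
\end{equation}
We call such a $D$ an {\it $(\cF,\ep,a)$-approximation}. It is enough to find one
when $\cF$ lies in a prescribed set with dense linear span.

Let $\cI_0$ be the class of finite dimensional \CA s, and let $\cI_1$ be the class
of finite direct sums of algebras $M_r$ and $M_r(C([0,1]))$. For $i=0,1$ we write
$TR(A)\le i$ if $A\in TA\cI_i$. The meaning of $TR(A)\le1$ does not change if
$[0,1]$ is replaced by arbitrary finite CW complexes of dimension at most one, as
in Lin's original definition \cite[Theorems 6.13 and 7.1]{Lin-LMS}. This will
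matter only in Section 5.
\end{df}

\begin{df}\label{DQD}
A unital separable simple \CA\ $C$ is {\it quasidiagonal} if there are u.c.p.\
maps $\psi_n\colon C\to M_{k(n)}$ with $\|\psi_n(cd)-\psi_n(c)\psi_n(d)\|\to0$ for
all $c,d\in C$. (By simplicity, such maps are asymptotically isometric.)
\end{df}

\noindent\textbf{Notations:}
$Q$ is the universal UHF-algebra. For $i=0,1$, a unital separable simple \CA\ $A$
belongs to $\cA_i$ if $TR(A\otimes U)\le i$ for every UHF-algebra $U$ of infinite
type. We write $A_\infty=\ell^\infty(A)/c_0(A)$, and regard $A$ as the subalgebra
of constant sequences.

\begin{lem}\label{Small}
Let $A$ and $B$ be unital simple \CA s, with $A$ infinite dimensional. For each
non-zero $c\in(A\otimes B)_+$ there is a non-zero $a\in A_+$ with
$a\otimes1\lesssim c$.
\end{lem}

\begin{proof}
Kirchberg's slice lemma \cite[Lemma 4.1.9]{R-book} gives a non-zero
$z\in A\otimes B$ such that $zz^*\in\overline{c(A\otimes B)c}$ and
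$z^*z=a_0\otimes b$ with $a_0\in A_+$, $b\in B_+$. Since $B$ is simple, $1_B$ is
Cuntz below a direct sum of $L$ copies of $b$, for some $L$. Take
$a_1,\dots,a_L\in\overline{a_0Aa_0}$ as in \ref{DCu}(iii). Then
$a_1\otimes1\lesssim(a_1+\cdots+a_L)\otimes b\lesssim a_0\otimes b\lesssim c$.
\end{proof}

\section{Tensoring with AF-algebras}

\begin{df}\label{DC}
From now on $\cC$ is a class of unital separable \CA s, closed under isomorphism,
with the following properties.
\begin{itemize}
\item[(C1)] $\cC$ contains the finite dimensional \CA s.
\item[(C2)] $D\otimes E\in\cC$ whenever $D\in\cC$ and $E$ is finite dimensional.
\item[(C3)] Each $D\in\cC$ is weakly semiprojective: every homomorphism
$D\to\prod B_n/\bigoplus B_n$ lifts to a homomorphism $D\to\prod B_n$.
\item[(C4)] In a quotient of a member of $\cC$, every finite set lies arbitrarily
close to \SCA s which belong to $\cC$.
\end{itemize}
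These are conditions (1), (2), (3) and (5) of \cite[Definition 3.1]{LS}. The other
requirements made there will not be needed. The classes $\cI_0$ and $\cI_1$ are
the standard examples (see \cite[2.1 and 2.4]{Lin-TR1}).
\end{df}

The first statement is \cite[Proposition 3.2]{LS}. We include the short proof.

\begin{prop}\label{Up}
If $A\in\TAC$ and $F$ is a unital simple AF-algebra, then $A\otimes F\in\TAC$.
\end{prop}

\begin{proof}
If $A$ is finite dimensional, then $A\otimes F$ is AF and (C1) applies. Otherwise,
let $\ep>0$ and $c\in(A\otimes F)_+\setminus\{0\}$, and take $a$ from Lemma
\ref{Small}. It suffices to treat finite sets $\{x_j\otimes y_j\}$ in which the
$y_j$ are contractions in a finite dimensional subalgebra $E\subset F$ containing
$1_F$. If $D\in\cC$ is an $(\{x_j\},\ep,a)$-approximation in $A$, then
$D\otimes E\in\cC$ is an $(\{x_j\otimes y_j\},\ep,c)$-approximation in
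$A\otimes F$.
\end{proof}

\begin{df}\label{DDiv}
A {\it dividing sequence} for a unital \CA\ $X$ is a sequence of \SCA s
$1_X\in X_1\subset X_2\subset\cdots$ with dense union such that, for all $n$ and
$N$, the relative commutant $X_n'\cap X$ contains a finite dimensional \SCA\ with
unit $1_X$ whose simple summands all have size at least $N$.
\end{df}

\begin{lem}\label{AF}
If $A$ is unital and $F$ is a unital simple infinite dimensional AF-algebra, then
$A\otimes F$ has a dividing sequence.
\end{lem}

\begin{proof}
Write $F=\overline{\bigcup F_n}$, with $1\in F_1\subset F_2\subset\cdots$ finite
dimensional, and put $X_n=A\otimes F_n$. Fix $n$ and $N$. Each minimal projection
of $F_n$ dominates $N$ orthogonal non-zero projections in some later $F_l$, and by
simplicity these are full in $F_m$ for large $m$. So for large $m$ all the
multiplicities of the inclusion $F_n\subset F_m$ are at least $N$. They are the
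sizes of the summands of $1\otimes(F_n'\cap F_m)$, which commutes with $X_n$.
\end{proof}

\begin{lem}\label{Matrix}
Let $X$ be a unital simple \CA\ with a dividing sequence $(X_n)$. For all
$n,k\ge1$ and $a\in X_+\setminus\{0\}$, there is a non-zero homomorphism
$\theta\colon M_k\to X_n'\cap X$ with $1-\theta(1)\lesssim a$.
\end{lem}

\begin{proof}
By \ref{DCu}(i), there are $m\ge n$ and a non-zero $b\in(X_m)_+$ with
$b\lesssim a$. By simplicity, $\sum_{i=1}^Lv_i^*bv_i=1$ for some
$v_1,\dots,v_L\in X$. After enlarging $m$ we may assume that $v_i\in X_m$: for
close approximants the sum $s$ is still invertible, and we multiply them on the
right by $s^{-1/2}$.

Let $G\subset X_m'\cap X$ be as in Definition \ref{DDiv}, with $N=Lk$. Put as many
diagonal copies of $M_k$ as possible into each summand of $G$. This defines a
non-zero homomorphism $\theta\colon M_k\to G$ such that $r=1-\theta(1)$ has rank
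less than $k$ in each summand. Hence there are $w_1,\dots,w_L\in G$ with
$w_i^*w_j=\dt_{ij}r$. Since $G$ commutes with $X_m$, the element $v=\sum_iv_iw_i$
satisfies
\[
v^*bv=\sum_{i,j}v_i^*bv_j\,w_i^*w_j=r.
\]
Thus $r\lesssim b\lesssim a$.
\end{proof}

\section{Criteria for membership in $\cA_1$}

The following is well known; the argument is that of
\cite[Theorem 4.1]{Lin-TR1}.

\begin{lem}\label{QD}
Let $C$ be a unital separable simple \CA. If $TR(C)\le1$, or $C$ is an AH-algebra,
or $C\in\cA_1$, then $C$ is quasidiagonal.
\end{lem}

\begin{proof}
In the first two cases there are \SCA s $D_n\subset C$ with units $p_n\ne0$, and
unital representations $\pi_n\colon D_n\to M_{k(n)}$, such that
\[
\|p_nc-cp_n\|\to0\quad\text{and}\quad\dist(p_ncp_n,D_n)\to0\qquad(c\in C).
\]
(For an AH-algebra, take $p_n=1$ and let $D_n$ be the image of the $n$-th building
block; its irreducible representations are finite dimensional.) By Arveson's
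theorem \cite[Theorem 1.6.1]{BO}, $\pi_n$ extends to a u.c.p.\ map
$\tilde\pi_n\colon p_nCp_n\to M_{k(n)}$. Put $\psi_n(c)=\tilde\pi_n(p_ncp_n)$. If
$p_ncp_n$ and $p_ndp_n$ are close to $c_n,d_n\in D_n$, then $p_ncdp_n$ is close to
$c_nd_n$, so both $\psi_n(cd)$ and $\psi_n(c)\psi_n(d)$ are close to
$\pi_n(c_nd_n)$. In the third case, restrict to $C$ the maps obtained for
$C\otimes Q$.
\end{proof}

\begin{thm}\label{Cancel}
Let $X$ and $C$ be unital separable simple \CA s. Suppose that $X$ has a dividing
sequence and that $C$ is quasidiagonal. If $X\otimes C\in\TAC$, then $X\in\TAC$.
\end{thm}

\begin{proof}
Let $\cF\subset X$ be finite, $\ep>0$ and $a\in X_+\setminus\{0\}$. As $X$ is
infinite dimensional, there are non-zero $a_1,a_2\in X_+$ with
$a_1\oplus a_2\lesssim a$. Let $(X_n)$ be a dividing sequence and let
$\psi_n\colon C\to M_{k(n)}$ be as in Definition \ref{DQD}. Lemma \ref{Matrix}
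gives homomorphisms $\theta_n\colon M_{k(n)}\to X_n'\cap X$ such that
$q_n=\theta_n(1)$ is non-zero and $1-q_n\lesssim a_1$. The projection
$q=[(q_n)]\in X_\infty$ commutes with $X$.

Define
\[
\Phi_n\colon X_n\otimes C\to q_nXq_n,\qquad
\Phi_n(x\otimes c)=x\,\theta_n(\psi_n(c)).
\]
This map is u.c.p., being ${\rm id}\otimes\psi_n$ followed by the homomorphism
$x\otimes y\mapsto x\theta_n(y)$ on $X_n\otimes M_{k(n)}$. The $\Phi_n$ are
asymptotically multiplicative on elementary tensors from any fixed
$X_m\otimes C$. Since they are contractive, they induce a unital homomorphism
\[
\Phi\colon X\otimes C\to\prod q_nXq_n\Big/\bigoplus q_nXq_n=qX_\infty q,
\qquad\Phi(x\otimes1)=xq\quad(x\in X).
\]

Let $D\in\cC$ be an $(\cF\otimes1,\ep,a_2\otimes1)$-approximation in $X\otimes C$,
with unit $p$. Choose $d_x\in D$ with $\|p(x\otimes1)p-d_x\|<\ep$ for $x\in\cF$,
and choose $v$ with $v^*(a_2\otimes1)v=1-p$. Apply $\Phi$ and write $P=\Phi(p)$.
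Since $q$ is the unit of the range of $\Phi$, we get, for $x\in\cF$,
\[
\|Px-xP\|<\ep,\qquad\|PxP-\Phi(d_x)\|<\ep,\qquad\Phi(v)^*a_2\Phi(v)=q-P.
\]
Also $P\ne0$, because $X\otimes C$ is simple. By (C3), $\Phi|_D$ lifts to a
sequence of homomorphisms $h_n\colon D\to q_nXq_n$. Put $p_n=h_n(p)\le q_n$, and
let $(v_n)$ represent $\Phi(v)$. For a suitable large $n$ we have $p_n\neq0$ and,
for $x\in\cF$,
\[
\|p_nx-xp_n\|<\ep,\qquad\|p_nxp_n-h_n(d_x)\|<\ep,\qquad
\|v_n^*a_2v_n-(q_n-p_n)\|<1.
\]
By \ref{DCu}(ii),
\[
1-p_n=(1-q_n)+(q_n-p_n)\lesssim a_1\oplus a_2\lesssim a.
\]
Finally, (C4) gives a \SCA\ $D'\in\cC$ of $h_n(D)$ with $\dist(p_nxp_n,D')<\ep$
for $x\in\cF$ and $\dist(p_n,D')<1$. The last inequality forces $1_{D'}=p_n$. So
$D'$ is an $(\cF,\ep,a)$-approximation in $X$.
\end{proof}

We can now prove the main theorem. It contains Theorems 3.4, 3.6 and 4.2 and
Lemma 4.1 of \cite{LS}.

\begin{thm}\label{Main}
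Let $A$ and $C$ be unital separable simple \CA s with $A\otimes C\in\TAC$. Suppose
that $TR(C)\le1$ or, more generally, that $C$ is quasidiagonal. Then
$A\otimes F\in\TAC$ for every unital simple infinite dimensional AF-algebra $F$.
\end{thm}

\begin{proof}
By Lemma \ref{QD}, $C$ is quasidiagonal in either case. By Proposition \ref{Up},
$(A\otimes F)\otimes C\cong(A\otimes C)\otimes F$ is in $\TAC$. By Lemma \ref{AF},
Theorem \ref{Cancel} applies to $X=A\otimes F$.
\end{proof}

\begin{cor}\label{Crit}
Let $A$ be a unital separable simple \CA\ and let $i\in\{0,1\}$. The following are
equivalent, where $C$ ranges over the unital separable simple quasidiagonal
\CA s.

{\rm(1)} $A\in\cA_i$;

{\rm(2)} $A\otimes C\in\cA_i$ for some $C$;

{\rm(3)} $TR(A\otimes C)\le i$ for some $C$.

\noindent
The same holds if $C$ ranges over the unital simple AH-algebras, over the algebras
with $TR(C)\le1$, or over $\cA_1$.
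\end{cor}

\begin{proof}
For (1) $\Rightarrow$ (2), take $C=Q$. If (2) holds, then
$TR((A\otimes Q)\otimes C)\le i$, and Theorem \ref{Cancel} gives
$TR(A\otimes Q)\le i$. This is (3), with $Q$ as the second factor. The implication
(3) $\Rightarrow$ (1) is Theorem \ref{Main} with $\cC=\cI_i$. Each of the three
classes in the last sentence contains $Q$, and consists of quasidiagonal algebras
by Lemma \ref{QD}.
\end{proof}

\section{Tensor products in $\cA_1$}

It remains to go in the other direction. If $A,B\in\cA_1$, is
$A\otimes B\in\cA_1$, and when is $TR(A\otimes B)\le1$? In \cite{LS} both
questions are answered by classification, for amenable algebras satisfying the
UCT. The only obstacle to a direct answer to the first one is that a product of
two intervals is two dimensional. The next lemma removes it. Its proof follows
Friis and R{\o}rdam \cite{FR}.

\begin{lem}\label{Grid}
In a unital \CA\ $X$ of stable rank one, every normal element is a limit of normal
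elements whose spectra are finite CW complexes of dimension at most one.
\end{lem}

\begin{proof}
Let $x$ be normal, with polar decomposition $x=v|x|$ in $X^{**}$. Let $\dt>0$ and
$h=(|x|-\dt)_+$. Since $x$ is a limit of invertible elements, there is a unitary
$u\in X$ with $uh=vh$ (\cite[Theorem 2.2]{R-Ann}, \cite{P}). By normality,
$uh^2u^*=vh^2v^*=h^2$, so $u$ commutes with $h$. Hence $u(h+\dt)$ is normal and
invertible, and its distance from $x$ is at most $2\dt$.

Let $0<\eta<1$, and cover the disc of radius $\|x\|+1$ about $0$ by finitely many
squares of a grid of mesh $\eta$. Apply the first paragraph to translates, once
for the centre of each square, keeping each perturbation so small that the earlier
centres stay outside the spectrum. We obtain a normal $y$ with $\|x-y\|<\eta$
whose spectrum contains no centre. Radial projection from the centres maps
$\spec(y)$ onto a closed subset $Y$ of the grid lines. On each edge not contained
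in $Y$, remove an interior point which is not in $Y$, and collapse the two
remaining pieces to the endpoints. The composite is a continuous map $g$ from
$\spec(y)$ onto a finite union of edges and vertices, and it keeps each point in
its own square. So $g(y)$ has a spectrum of the required kind, and
$\|x-g(y)\|<3\eta$.
\end{proof}

\begin{thm}\label{Prod}
If $A,B\in\cA_1$, then $A\otimes B\in\cA_1$.
\end{thm}

\begin{proof}
Put $X=(A\otimes Q)\otimes(B\otimes Q)\cong A\otimes B\otimes Q$. By Corollary
\ref{Crit}, it suffices to show that $TR(X)\le1$. Both $A$ and $B$ have tracial
states, namely limit points of ${\rm tr}\circ\psi_n$ with $\psi_n$ from Lemma
\ref{QD}. So the simple algebra $A\otimes B$ has a tracial state and is stably
finite. The tensor product of a unital simple stably finite \CA\ with $Q$ has
stable rank one \cite[Corollary 6.6]{R-UHF1}. Thus $X$, and every corner of $X$,
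has stable rank one.

Let $\cF\subset X$ be a finite set of elementary tensors, $\ep>0$ and
$c\in X_+\setminus\{0\}$. By \ref{DCu}(iii) and Lemma \ref{Small}, there are
non-zero positive $a\in A\otimes Q$ and $b\in B\otimes Q$ with
$(a\otimes1)\oplus(1\otimes b)\lesssim c$. Choose approximations
$D_1,D_2\in\cI_1$ for the first and second legs of the elements of $\cF$, with
units satisfying $1-p_1\lesssim a$ and $1-p_2\lesssim b$. Put $D=D_1\otimes D_2$
and $p=p_1\otimes p_2$. Then
\[
1-p=(1-p_1)\otimes1+p_1\otimes(1-p_2)\lesssim c,
\]
and the two estimates in (\ref{TA}) hold if the tolerances for $D_1$ and $D_2$ are
small enough.

We have $D=\bigoplus_jM_{r(j)}(C(Y_j))$, where each $Y_j\subset\mathbb C$ is a
point, an interval or a square. So $D$ is generated by systems of matrix units
$(e^{(j)}_{st})$ together with one normal element
$z_j\in e^{(j)}_{11}Xe^{(j)}_{11}$ for each $j$. Use Lemma \ref{Grid} in this
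corner to replace $z_j$ by a nearby $z_j'$. The matrix units and the $z_j'$
generate an algebra $D'\cong\bigoplus_jM_{r(j)}(C(\spec(z_j')))$ with unit $p$.
For $x\in\cF$, the element $pxp$ is at distance less than $\ep$ from a
$*$-polynomial in the generators of $D$. Hence $\dist(pxp,D')<\ep$ once each
$z_j'$ is close enough to $z_j$. The spaces $\spec(z'_j)$ are finite CW complexes
of dimension at most one, so $TR(X)\le1$ (see Definition \ref{DTA}).
\end{proof}

\begin{cor}\label{Div}
If $A,B\in\cA_1$ and $B$ is approximately divisible in the sense of \cite{BKR},
then $TR(A\otimes B)\le1$.
\end{cor}

\begin{proof}
By \cite[Theorem 1.3]{BKR}, $B$ is the closure of an increasing union of unital
subalgebras $B_n$ such that each $B_n'\cap B_{n+1}$ contains a unital finite
dimensional subalgebra with no abelian summand. Any $j$ consecutive such
subalgebras commute, and generate a finite dimensional algebra whose summands have
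size at least $2^j$. So $(A\otimes B_n)$ is a dividing sequence for $A\otimes B$.
By Theorem \ref{Prod}, $TR(A\otimes B\otimes Q)\le1$, and Theorem \ref{Cancel}
removes the factor $Q$.
\end{proof}

Our last statement collects these results. It includes the thirteen conditions of
\cite[Theorem 5.6]{LS}, where $A$ was assumed to be amenable and to satisfy the
UCT.

\begin{thm}\label{Sum}
Let $A$ be a unital separable simple \CA. Let $\cB$ be a non-empty class of unital
simple infinite dimensional AH-algebras with no dimension growth (for instance
$\{Q\}$, or all such AF-algebras, or all such AH-algebras). The following are
equivalent.

{\rm(1)} $A\in\cA_1$;

{\rm(2)} $TR(A\otimes B)\le1$ for all $B\in\cB$;

{\rm(3)} $TR(A\otimes B)\le1$ for some $B\in\cB$;

{\rm(4)} $A\otimes B\in\cA_1$ for all $B\in\cB$;

{\rm(5)} $A\otimes B\in\cA_1$ for some $B\in\cB$.

\noindent
In {\rm(4)} and {\rm(5)}, $\cB$ may be replaced by any non-empty subclass of
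$\cA_1$.
\end{thm}

\begin{proof}
We need two known properties of a unital simple infinite dimensional AH-algebra
with no dimension growth, on which \cite{LS} also relies. It is approximately
divisible \cite[Theorem 2.1]{EGL}, and it has tracial rank at most one
(\cite{G}; see \cite[Theorem 2.5]{Lin-TR1}). In particular $\cB\subset\cA_1$, by
Proposition \ref{Up}.

Now (1) $\Rightarrow$ (2) is Corollary \ref{Div}, and (1) $\Rightarrow$ (4) is
Theorem \ref{Prod}. The implications (2) $\Rightarrow$ (3) and
(4) $\Rightarrow$ (5) are trivial. Each of (3) and (5) implies (1) by Corollary
\ref{Crit}. The implications involving (4) and (5) use only that
$\cB\subset\cA_1$.
\end{proof}

\end{document}
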